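\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\cat}{\mathsf{cat}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\bL}{\overline{\Lambda}}

\title[TC of spherical space forms]{On the topological complexity of spherical space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the topological complexity, and all sequential topological complexities, of every closed $3$-manifold with finite fundamental group. For instance, the Poincar\'e sphere has topological complexity $5$. This answers the $3$-dimensional part of a question of Minowa and proves his conjecture on $S^3/Q_{8m}$. In every odd dimension, we also characterize the spherical space forms whose $r$-th sequential topological complexity is maximal.
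\end{abstract}

\maketitle

\section{Introduction}

Farber \cite{F} introduced \emph{topological complexity} to count the continuous rules needed to plan a motion in a space $X$, and Rudyak \cite{R} extended it to motions with prescribed intermediate stops. For $r\ge2$, consider the fibration
\[
\Pi_r\colon X^{[0,1]}\to X^r,\quad \gamma\mapsto\left(\gamma(0),\gamma(\tfrac1{r-1}),\dots,\gamma(1)\right).
\]
The $r$-th \emph{sequential topological complexity} $\TC_r(X)$ is the least $\ell$ for which $\Pi_r$ has sections over $\ell+1$ open sets covering $X^r$. We write $\TC=\TC_2$. For a CW-complex we have $\TC_r(X)\le r\dim X$, and we call $\TC_r(X)$ \emph{maximal} if equality holds.

Maximality is governed by a power of a canonical twisted cohomology class. This was shown by Costa and Farber \cite{CF} for $r=2$ and by Espinosa Baro et al.\ \cite{EFMO} in general. For manifolds with abelian fundamental group, Cohen and Vandembroucq \cite{CV} and Cadavid-Aguilar et al.\ \cite{CCGHV} turned this into a computable condition in group homology. In particular, $\TC_r$ of an odd-dimensional lens space is never maximal. Lower bounds for lens spaces are given in \cite{FG,Dau,Mi2}, and for the Milnor constructions of finite groups in \cite{KM}.

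Few exact values are known when the fundamental group is finite and nonabelian. Iwase and Miyata \cite{IM} proved $\TC(S^3/Q_8)=6$. By making the spectral sequence of Farber and Mescher \cite{FM} functorial, Minowa \cite{Mi} proved $\TC(S^3/Q_{8m})=6$ for all $m\ge1$, where $Q_{8m}$ is the quaternion group of order $8m$. He asked for $\TC(S^3/G)$ for all $G$, singling out the Poincar\'e sphere as a difficult case, and asked the same question in higher dimensions. He also conjectured that $\TC_r(S^3/Q_{8m})=3r$.

In this paper, we settle the $3$-dimensional problem for all $r$. Let $O^*$ and $I^*$ denote the binary octahedral and binary icosahedral groups.

\begin{theorem}\label{main}
Let $X$ be a closed connected $3$-manifold with finite fundamental group $G$, and let $r\ge2$. Then
\[
\TC_r(X)=\begin{cases}
r-1&(G=1)\\
3r-3&(G\cong\Z/2)\\
3r&(G\cong Q_{8m}\times\Z/k\text{ for some }m,k\ge1)\\
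3r&(G\cong O^*\times\Z/k\text{ for some }k\ge1,\text{ and }r\ge3)\\
3r-1&(\text{otherwise}).
\end{cases}
\]
\end{theorem}

Thus the Poincar\'e sphere $S^3/I^*$ has $\TC_r=3r-1$ for all $r$, while $S^3/O^*$ has $\TC=5$ and $\TC_r=3r$ for $r\ge3$. For cyclic $G$ the values are known or follow readily from \cite{BGRT,FG,Dau,CCGHV}. The case $G=Q_{8m}$, $r=2$ is Minowa's theorem, and our proof does not use it.

We also decide maximality in all odd dimensions. Let $\mathcal B_{n,r}$ be the subalgebra of $\F_2[e_1,\dots,e_r]/(e_1^n,\dots,e_r^n)$ generated by $e_2+e_1,\dots,e_r+e_1$.

\begin{theorem}\label{max}
Let a finite group $G$ act freely and smoothly on $S^d$, where $d\ge3$ is odd, and let $r\ge2$. Then $\TC_r(S^d/G)=rd$ if and only if all of the following hold.
\begin{enumerate}
\item[(a)] The Sylow $2$-subgroups of $G$ are nonabelian, so that $d=4n-1$ for some $n$.
\item[(b)] $(r-1)\dim H^1(G;\F_2)\ge2$.
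\item[(c)] $(e_1\cdots e_r)^{n-1}\in\mathcal B_{n,r}$.
\end{enumerate}
\end{theorem}

Condition (c) says that the $r$-th mod $2$ zero-divisor cup-length of $\RP^{n-1}$ is $r(n-1)$. Davis \cite{Da} gave a closed formula for this cup-length; see also Lemma \ref{cond c}. For $r=2$, Minowa's examples turn out to be essentially the only ones.

\begin{corollary}\label{cor}
Let a finite group $G$ act freely and smoothly on $S^d$ with $d\ge2$. Then $\TC(S^d/G)=2d$ if and only if $d=3$ and $G\cong Q_{8m}\times\Z/k$ for some $m,k\ge1$.
\end{corollary}

We work with the classifying space for the family of subgroups generated by the diagonal, which was brought into this subject by Farber, Grant, Lupton and Oprea \cite{FGLO}; see also \cite{FO,BCE}. For the upper bounds, we extend the homological criterion of \cite{CV,CCGHV} to nonabelian groups and evaluate it by a circle action. Circle actions were used to bound topological complexity in \cite{FG,Gr,Dau}. Ours has exceptional orbits, and we localize the obstruction at them in the manner of Conner and Floyd \cite{CoF}. For the lower bounds, we divide by the central involution and study the singular set of the classifying space. The role of centralizers in this step is suggested by \cite{FM,Mi}.

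Sections \ref{top} and \ref{alg} contain the topological and algebraic preliminaries. Section \ref{upper} carries out the localization, and Section \ref{lower} develops the lower bounds. Section \ref{proofs} proves the results above, and Section \ref{final} discusses a consequence and some remaining questions.

\subsection*{Notation and conventions}
Cohomology has coefficients in $\F_2$ and homology has coefficients in $\Z$, unless we say otherwise. Throughout Sections \ref{top}--\ref{lower}, $G$, $d$ and $r$ are as in Theorem \ref{max}. We put
\[
X=S^d/G,\qquad N=rd,\qquad\Gamma=G^r,
\]
and let $\Delta\le\Gamma$ be the diagonal. Since $d$ is odd, $X$ is orientable. For a cohomology class $a$ of a group or a space, $a_k$ is its pullback along the $k$-th projection of the $r$-fold product. The unit sphere of $V$ is denoted by $S(V)$.

\section{Topological preliminaries}\label{top}

\subsection{Sectional category and equivariant maps}

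We call a subgroup of $\Gamma$ \emph{subdiagonal} if it is conjugate to a subgroup of $\Delta$. Let $Y_\ell$ be the join of $\ell+1$ copies of the $\Gamma$-set $\Gamma/\Delta$, and let $Y=\bigcup_\ell Y_\ell$. These are $\Gamma$-CW-complexes, and $\dim Y_\ell=\ell$.

If $H$ is subdiagonal, then $Y_\ell^H$ is $(\ell-1)$-connected and $Y^H$ is contractible. Otherwise $Y^H$ is empty. Hence, for $\Lambda\le\Gamma$, every $\Lambda$-CW-complex with subdiagonal isotropy groups has a $\Lambda$-map to $Y$, unique up to $\Lambda$-homotopy. If the complex has dimension at most $\ell$, then it also has a $\Lambda$-map to $Y_\ell$.

The following is known \cite{Sv,CF,EFMO}, and we recall the argument.

\begin{proposition}\label{genus}
If $\TC_r(X)\le\ell$, then there is a $\Gamma$-map $(S^d)^r\to Y_\ell$. The converse holds for $\ell=N-1$.
\end{proposition}

\begin{proof}
By \cite{Sv}, $\TC_r(X)\le\ell$ if and only if the $(\ell+1)$-fold fiberwise join of $\Pi_r$ has a section. The path components of the fiber of $\Pi_r$ form the $\Gamma$-set $\Gamma/\Delta$. So this join maps over $X^r$ to the bundle $(S^d)^r\times_\Gamma Y_\ell$, whose sections are the $\Gamma$-maps $(S^d)^r\to Y_\ell$. For $\ell=N-1$, both fibers are $(N-2)$-connected, and the map between them is an isomorphism on $\pi_{N-1}$. Since $\dim X^r=N$, the two fibrations have the same single obstruction to a section.
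\end{proof}

\subsection{A homological obstruction}

Let $K\le G$, and let $S$ be a $d$-sphere with a free smooth $K$-action. A $K^r$-map $S^r\to Y$ induces a map $(S/K)^r\to Y/\Gamma$. We denote the image of the fundamental class by
\[
\mu(K,S)\in H_N(Y/\Gamma).
\]
For abelian $G$, the space $Y/\Gamma$ is $BG^{r-1}$, and the next statement is contained in \cite{CV,CCGHV}.

\begin{proposition}\label{obstruction}
If $\mu(G,S^d)=0$, then $\TC_r(X)\le N-1$.
\end{proposition}

\begin{proof}
Take a cellular $\Gamma$-map $f\colon(S^d)^r\to Y$, and let $Y^{(N-1)}$ be the $(N-1)$-skeleton. Since $Y$ is contractible,
\[
\pi:=\pi_{N-1}(Y^{(N-1)})\cong C_N(Y)/\partial C_{N+1}(Y).
\]
The obstruction to an equivariant extension of $f$ from the $(N-1)$-skeleton into $Y^{(N-1)}$ is the cocycle $C_N((S^d)^r)\xrightarrow{f_\#}C_N(Y)\to\pi$. Poincar\'e duality gives
\[
H^N(X^r;\pi)\cong H_0(X^r;\pi)=C_N(Y/\Gamma)/\partial C_{N+1}(Y/\Gamma),
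\]
and sends the class of this cocycle to the image of the fundamental cycle, which is $\mu(G,S^d)$. If it vanishes, we obtain $\Gamma$-maps $(S^d)^r\to Y^{(N-1)}\to Y_{N-1}$, and Proposition \ref{genus} applies.
\end{proof}

By obstruction theory, there are $K$-maps $S^d\to S$ and $S\to S^d$. Hence $[G:K]^r\mu(G,S^d)=\mu(K,S^d)$ is a multiple of $\mu(K,S)$.

\begin{corollary}\label{sylow}
Suppose that for each prime $p$ there are a Sylow $p$-subgroup $K$ and a free $K$-sphere $S$ of dimension $d$ with $\mu(K,S)=0$. Then $\TC_r(X)\le N-1$. Such a sphere exists whenever $K$ is cyclic.
\end{corollary}

\begin{proof}
The indices of the Sylow subgroups have no common prime factor, which gives the first statement. If $K$ is cyclic, embed it in $S^1$ and let it act on $S=S(\C^{(d+1)/2})$ by scalars. The quotient $S^r/S^1$ by the diagonal action is a $K^r$-manifold of dimension $N-1$, and all its isotropy groups lie in $\Delta$. So $\mu(K,S)$ comes from the $N$-th homology of an $(N-1)$-dimensional complex.
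\end{proof}

\section{Algebraic preliminaries}\label{alg}

\subsection{Elements of order four}

Every Sylow subgroup of $G$ is cyclic or generalized quaternion, and in the latter case $4$ divides $d+1$ \cite[VI.9]{Br}. By Milnor \cite{M}, every involution of $G$ is central. So a group $G$ of even order has a unique involution, which we denote by $-1$.

Suppose that a Sylow $2$-subgroup $Q$ is generalized quaternion. We regard it as the subgroup $\langle\zeta,j\rangle$ of $S^3\subset\HH$, where $\zeta\in\C$ has order $|Q|/2$. We use the following elementary facts.
\begin{itemize}
\item All elements outside $\langle\zeta\rangle$ have order $4$.
\item The elements of order $4$ form three conjugacy classes, represented by $i$, $j$ and $\zeta j$. These have distinct images in $Q_{\rm ab}\cong\F_2^2$.
\item An element $t$ of order $4$ has cyclic centralizer, of order $4$ unless $t=\pm i$. The normalizer of $\langle t\rangle$ is $Q$ or a copy of $Q_8$, and contains the centralizer with index $2$.
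\end{itemize}

\begin{lemma}\label{fusion}
Elements $t,t'\in Q$ of order $4$ are conjugate in $G$ if and only if $x(t)=x(t')$ for all $x\in H^1(G)$.
\end{lemma}

\begin{proof}
The Sylow $2$-subgroup of $G_{\rm ab}$ is $Q/(Q\cap[G,G])$. By the focal subgroup theorem \cite[Theorem 7.3.4]{Go}, $Q\cap[G,G]$ is generated by the elements $a^{-1}b$ with $a,b\in Q$ conjugate in $G$. Elements of $Q$ of the same order other than $4$ have the same image in $Q_{\rm ab}$. So the kernel of $Q_{\rm ab}\to G_{\rm ab}$ is spanned by the differences of those pairs among $i,j,\zeta j$ that are conjugate in $G$. Three distinct points of $\F_2^2$ are affinely independent. Hence two of them are congruent modulo this kernel only if they are conjugate in $G$.
\end{proof}

\subsection{Cohomology of quaternion groups}

Let $R\subset S^3$ be a generalized quaternion $2$-group and $\overline R=R/\{\pm1\}$. Let $u\in H^2(\overline R)$ be the class of the extension $R\to\overline R$, and put $v=\Sq^1u$. We recall the following from \cite[IV.2]{AM}.

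If $|R|=8$, then $H^*(\overline R)=\F_2[x,\sigma]$ and $u=x^2+x\sigma+\sigma^2$ for any basis $x,\sigma$ of $H^1(\overline R)$. If $|R|\ge16$, then $H^*(\overline R)=\F_2[x,\sigma,u]/(x^2+x\sigma)$, where the kernel of $\sigma$ is the cyclic subgroup of index $2$. In both cases,
\[
H^*(R)=\mathcal A_R\otimes\F_2[e],\qquad\mathcal A_R:=H^*(\overline R)/(u,v)\cong H^*(S^3/R),
\]
where $e$ is the mod $2$ Euler class of $\HH$. The algebra $\mathcal A_R$ is generated in degree $1$ and satisfies Poincar\'e duality of dimension $3$. Also $a^2\ne0$ for each nonzero $a\in\mathcal A_R^1$. In particular,
\begin{equation}\label{ideal}
H^m(\overline R)\subset(u,v)\quad\text{for }m\ge4.
\end{equation}
The Gysin sequence gives $H^*(S(\HH^n)/R)=\mathcal A_R\otimes\F_2[e]/(e^n)$.

\begin{lemma}\label{square}
Let $t\in R$ generate a normal subgroup of order $4$, and let $\sigma\in H^1(\overline R)$ be the character of $R$ with kernel $C_R(t)$. Then $x^2+x\sigma=x(t)(u+\sigma^2)$ for every $x\in H^1(\overline R)$.
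\end{lemma}

\begin{proof}
If $|R|\ge16$, then $t=\pm i$ is a square, and both sides vanish. If $|R|=8$, then either $x(t)=0$ and $x\in\{0,\sigma\}$, or $x(t)=1$ and $x,\sigma$ is a basis.
\end{proof}

\subsection{The numerical condition}

\begin{lemma}\label{cond c}
Condition {\rm(c)} holds if $n$ is odd and $r\ge n$; in particular, it holds for $n=1$. It fails if $n$ is even, and it fails if $r=2$ and $n\ge2$.
\end{lemma}

\begin{proof}
If $n$ is odd and $r\ge n$, then
\[
\prod_{k=2}^n(e_k+e_1)^n\prod_{k=n+1}^r(e_k+e_1)^{n-1}=(e_1\cdots e_r)^{n-1}.
\]
If $n$ is even, the derivation $\sum_k\partial/\partial e_k$ is well defined. It kills $\mathcal B_{n,r}$ but not $(e_1\cdots e_r)^{n-1}$. Finally, $\binom{2n-2}{n-1}$ is even for $n\ge2$.
\end{proof}

If $G$ has even order, we let $Z\le\Gamma$ be generated by $(-1,\dots,-1)$, and write $\bL=\Lambda/Z$ for $Z\le\Lambda\le\Gamma$. Since $Z$ is central and lies in $\Delta$, it acts trivially on $Y$. A subgroup or an element of $\overline\Gamma$ is called subdiagonal if it fixes a point of $Y$.

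From now on, $u\in H^2(\overline\Gamma)$ also denotes the class of the extension $\Gamma\to\overline\Gamma$, and $v=\Sq^1u$. This class is the pullback of the extension class of $G\to G/\{\pm1\}$ along each of the $r$ projections, so the two uses of the notation are compatible.

\section{Localization and upper bounds}\label{upper}

In this section, $Q$ is generalized quaternion and $d=4n-1$. We let $Q$ act on $S=S(\HH^n)$ by $q\cdot\xi=\xi q^{-1}$, and put $\Lambda=Q^r$. Our aim is the following.

\begin{proposition}\label{vanish}
If {\rm(b)} or {\rm(c)} fails, then $\mu(Q,S)=0$.
\end{proposition}

\subsection{Exceptional orbits}

The circle $S^1\subset\C$ acts freely on $S^r$ by simultaneous left multiplication. This action commutes with $\Lambda$, and $-1\in S^1$ acts as the generator of $Z$. So $W=S^r/S^1$ is a closed $\bL$-manifold of dimension $N-1$.

We call $t=(t_1,\dots,t_r)\in\Lambda$ \emph{exceptional} if all $t_k$ have order $4$ and they are not all conjugate in $G$. For such $t$, put
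\[
F_t=\{\xi\in S^r\mid i\xi_k=\xi_kt_k\text{ for all }k\}.
\]
These sets are $S^1$-invariant and pairwise disjoint, and $q\cdot F_t=F_{qtq^{-1}}$.

\begin{lemma}\label{isotropy}
A point of $W$ that lies in no $F_t/S^1$ has subdiagonal isotropy.
\end{lemma}

\begin{proof}
The isotropy group of $[\xi]$ consists of those $q\in\Lambda$ for which some $\lambda\in S^1$ satisfies $\lambda\xi_k=\xi_kq_k$ for all $k$. The assignment $q\mapsto\lambda$ is an injective homomorphism, so the group is cyclic. Let $q$ be a generator. Each $q_k$ is conjugate to $\lambda$ in $S^3$. If the order of $\lambda$ is not $4$, then $q_k=q_1^{\pm1}\in\langle\zeta\rangle$, so the $q_k$ are conjugate in $Q$. If the order is $4$, we may take $\lambda=i$. Then either the $q_k$ are conjugate in $G$, or $q$ is exceptional and $\xi\in F_q$.
\end{proof}

Fix an exceptional $t$. The stabilizer of $F_t$ is $C=C_1\times\dots\times C_r$, where $C_k=C_Q(t_k)$. Some $C_k$ has order $4$, and we number the factors so that $|C_1|=4$. Then
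\[
A:=C/Z=\langle t\rangle\times A_0,\qquad A_0=C_2\times\dots\times C_r,
\]
where $t$ has order $2$ in $A$.

After a conjugation in $S^3$ in each factor, we may assume $t_k=i$ and $C_k\subset S^1$. Write $\xi_k=z_k+z_k'j$ with $z_k,z'_k\in\C^n$. Then $(\lambda,c)\in S^1\times C$ acts by
\[
(z_k,z_k')\mapsto(\lambda c_k^{-1}z_k,\ \lambda c_kz_k').
\]
So $F_t=S(\C^n)^r$ has an invariant tubular neighborhood $U_t=F_t\times D$, where $D$ is a disk in $\C^{nr}$, rescaled to have radius $1$. We choose the $U_t$ to be disjoint and permuted by $\Lambda$.

Let $\widehat U_t$ be obtained from $U_t/Z$ by collapsing each circle orbit in the boundary to a point. The map $(z,z')\mapsto[z,(\sqrt{1-|z'|^2},z')]$ gives an $A$-homeomorphism
\[
\widehat U_t\cong\left(F_t\times S(\C\oplus\C^{nr})\right)/S^1,
\]
where $(\lambda,c)$ acts on the new summand $\C$ by $\lambda^2$. The action of $S^1\times C$ on this product factors through
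\[
H=(S^1\times C)/\langle(-1,(-1,\dots,-1))\rangle=\langle\hat t\rangle\times H_0,
\]
where $\hat t=(i,t)$ and $H_0=S^1\times A_0$. The group $H_0$ acts freely on $F_t$. The involution $\hat t$ acts trivially on $F_t$ and by $-1$ on $\C\oplus\C^{nr}$.

It follows that $A$ acts freely on $\widehat U_t$. Moreover, $L_t:=\widehat U_t/A$ is the real projective bundle of the complex vector bundle
\[
E_t=F_t\times_{H_0}(\C\oplus\C^{nr})\longrightarrow B_t:=F_t/H_0.
\]
It is a closed orientable $N$-manifold. Its classifying map $L_t\to BA=\RP^\infty\times BA_0$ has two components. The first classifies the double cover $S(E_t)\to L_t$, and the second factors through $B_t$. Let $\nu_t\in H_N(A)$ be the image of $[L_t]$.

\begin{lemma}\label{localize}
The class $\mu(Q,S)$ is the sum, with signs, of the images of the $\nu_t$ under $BA\to Y/\Gamma$. Here $t$ runs over the $\Lambda$-conjugacy classes of exceptional elements.
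\end{lemma}

\begin{proof}
In $S^r/Z$, collapse to a point every circle orbit that lies outside the interiors of the $U_t/Z$. The result $T$ is the union of the $\widehat U_t$ and a compact codimension-zero submanifold $W_0\subset W$. Equivariant triangulation makes $T$ a $\bL$-CW-complex. Its isotropy groups are subdiagonal: on $W_0$ this is Lemma \ref{isotropy}, and elsewhere they are trivial. So the map $S^r\to Y$ can be chosen to factor through $T$.

The map $S^r/\Lambda\to T/\bL$ is a homeomorphism over the complement of $W_0/\bL$, and $\dim W_0=N-1$. It therefore sends the fundamental class to $\sum_t\pm[L_t]$. Since $A$ acts freely on $\widehat U_t$, the map $L_t\to Y/\Gamma$ factors through $BA$ up to homotopy.
\end{proof}

\subsection{The local classes}

\begin{lemma}\label{local1}
If {\rm(c)} fails, then $\nu_t=0$.
\end{lemma}

\begin{proof}
Since $\dim B_t<N$, the class $\nu_t$ lies in the kernel of $H_N(A)\to H_N(A_0)$. This kernel is a direct summand. It is killed by $2$, because the reduced cellular chain complex of $\RP^\infty$ is a sum of complexes $\Z\xrightarrow{2}\Z$. So it suffices to show that every class in $H^N(A)$ vanishes on $[L_t]$.

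As $|C_k|\ge4$, we have
\[
H^*(A)=\F_2[\tau]\otimes\F_2[a_2,b_2,\dots,a_r,b_r]/(a_2^2,\dots,a_r^2).
\]
Here $\tau$ and $a_k$ have degree $1$, and $b_k$ is the mod $2$ Chern class of $C_k\subset S^1$. Let $h_k\in H^2(BH_0)$ be the mod $2$ Chern class of the character $\lambda c_k^{\pm1}$, where $c_1=1$. Then $b_k=h_k+h_1$. The space $B_t$ is an iterated sphere bundle over $BH_0$, and its Euler classes $h_1^n,\dots,h_r^n$ form a regular sequence. Hence
\[
H^*(B_t)=\F_2[a_2,\dots,a_r,h_1,\dots,h_r]/(a_k^2,h_k^n),\qquad w(E_t)=\prod_{k=1}^r(1+h_k)^n,
\]
where $w$ is the total Stiefel--Whitney class. For a homogeneous $g\in H^*(A_0)$ with $|\tau^sg|=N$, the projective bundle formula gives
\[
\langle\tau^sg,[L_t]\rangle=\langle g\,w(E_t)^{-1},[B_t]\rangle .
\]

Let $\varphi\colon\F_2[h]/(h^n)\to\F_2$ send $f$ to the coefficient of $h^{n-1}$ in $f(1+h)^{-n}$. By the above, it remains to show that $\varphi^{\otimes r}$ vanishes on all polynomials in the $h_k+h_1$.

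Put $\eta=h+h^2$. Then $h=\eta+\eta^2+\eta^4+\cdots$, and $\F_2[h]/(h^n)=\F_2[\eta]/(\eta^n)$. For $1\le m\le n$, the value $\varphi(\eta^{n-m})$ is the coefficient of $h^{m-1}$ in $(1+h)^{-m}$. This is $\binom{2m-2}{m-1}$, which is odd only for $m=1$. So $\varphi^{\otimes r}$ extracts the coefficient of $(\eta_1\cdots\eta_r)^{n-1}$. On the other hand,
\[
h_k+h_1=\sum_{s\ge0}(\eta_k+\eta_1)^{2^s}.
\]
Thus, if we identify $\eta_k$ with $e_k$, every polynomial in the $h_k+h_1$ lies in $\mathcal B_{n,r}$. This subalgebra is graded and (c) fails, so the coefficient is zero.
\end{proof}

\begin{lemma}\label{local2}
If $n=1$, $r=2$ and $\dim H^1(G)=1$, then $\nu_t$ maps to zero in $H_6(Y/\Gamma)$.
\end{lemma}

\begin{proof}
Here $B_t$ is a circle, and a generator of its fundamental group maps to a generator $g$ of $A_0=C_2$. The bundle $E_t$ is trivial. So $L_t=\RP^5\times S^1$ and $\nu_t=\pm[\RP^5]\times[g]$.

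Choose $s_k\in N_Q(\langle t_k\rangle)\setminus C_k$, and put $s=(s_1,s_2)$ and $s'=(s_1,gs_2)$. In $\bL$, these are involutions commuting with $t$, and $s's=(1,g)$. They define a homomorphism $\langle t\rangle\times(\Z/2*\Z/2)\to\bL$, and $[s's]=[s']+[s]$ in $H_1(\Z/2*\Z/2)$. So the image of $\nu_t$ in $H_6(\bL)$ is a sum of classes coming from the four-groups $\langle t,s\rangle$ and $\langle t,s'\rangle$.

Let $V=\langle t,s\rangle$; the other group is treated in the same way. Let $x$ generate $H^1(G)$ and put $y=x_1+x_2$. By Lemma \ref{fusion}, $y(t)=1$. So $y(s'')=0$ for one $s''\in\{s,st\}$. Both entries of $s''$ have order $4$, so $s''$ is subdiagonal by Lemma \ref{fusion}.

Let $V$ act antipodally on $S^\infty$ through $V/\langle s''\rangle\cong\Z/2$. This action has subdiagonal isotropy, so $BV\to Y/\Gamma$ factors through $\RP^\infty$ up to homotopy. Since $H_6(\RP^\infty)=0$, the lemma follows.
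\end{proof}

\begin{proof}[Proof of Proposition \ref{vanish}]
We apply Lemma \ref{localize}. If (c) fails, use Lemma \ref{local1}. If $H^1(G)=0$, then there are no exceptional elements by Lemma \ref{fusion}. In the remaining case, $r=2$, $\dim H^1(G)=1$ and (c) holds. Then $n=1$ by Lemma \ref{cond c}, and Lemma \ref{local2} applies.
\end{proof}

\section{The singular set and lower bounds}\label{lower}

\subsection{A cohomological criterion}

Let $K\le G$ have even order, and let $S$ be a free $K$-sphere of dimension $d$. Put $\Lambda=K^r$ and $M=(S/K)^r$. Let $\Sigma\subset Y$ be the subcomplex of points whose isotropy group in $\bL$ has even order. A class in $H^*(\bL)$ defines a class in the Borel cohomology of every $\bL$-space. By inflation to $\Lambda$, it also defines a class in $H^*(M)$.

\begin{proposition}\label{criterion}
Let $c\in H^N(\bL)$ be nonzero in $H^N(M)$.
\begin{enumerate}
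\item If $c$ vanishes in $H^*_{\bL}(\Sigma)$, then $\TC_r(X)=N$.
\item If the image of $c$ lies in the ideal $(u,v)H^*_{\bL}(\Sigma)$, then $\TC_r(X)\ge N-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $\TC_r(X)\le\ell$. Proposition \ref{genus} and a $K$-map $S\to S^d$ give a $\Lambda$-map $S^r\to Y_\ell$. So $H^*(\bL)\to H^*(M)$ factors through $H^*_{\bL}(Y_\ell)$. Cells outside $\Sigma$ have isotropy of odd order, and therefore $H^m_{\bL}(Y_\ell,Y_\ell\cap\Sigma)=0$ for $m>\ell$. Thus the restriction
\begin{equation}\label{res}
H^m_{\bL}(Y_\ell)\to H^m_{\bL}(Y_\ell\cap\Sigma)
\end{equation}
is injective for $m>\ell$ and surjective for $m\ge\ell$. For $\ell=N-1$, injectivity contradicts the hypothesis of (1).

For (2), let $\ell=N-2$. On $\Sigma$ we have
\[
c=up+vq=u(p+\Sq^1q)+\Sq^1(uq)
\]
for some classes $p$ and $q$. The classes $p+\Sq^1q$ and $uq$ have degrees $N-2$ and $N-1$. So their restrictions to $Y_\ell\cap\Sigma$ extend to classes $p'$ and $q'$ on $Y_\ell$. By the injectivity of \eqref{res}, $c=up'+\Sq^1q'$ in $H^N_{\bL}(Y_\ell)$.

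Now $u$ vanishes on $M$, since it vanishes on $\Lambda$. Also $\Sq^1\colon H^{N-1}(M)\to H^N(M)$ is zero, since $M$ is orientable. Hence $c=0$ on $M$, a contradiction.
\end{proof}

Let $\Sigma_0\subset\Sigma$ be the subcomplex where the isotropy group in $\bL$ is not cyclic. Each point of $\Sigma\setminus\Sigma_0$ is fixed by exactly one involution. So excision gives an isomorphism of $H^*(\bL)$-modules
\begin{equation}\label{excision}
H^*_{\bL}(\Sigma,\Sigma_0)\cong\prod_tH^*_{D_t}(Y^t,Y^t\cap\Sigma_0),
\end{equation}
where $t$ runs over the $\bL$-conjugacy classes of subdiagonal involutions and $D_t=C_{\bL}(t)$.

\subsection{Zero-divisors of degree one}

Now let $K=Q$ be a generalized quaternion Sylow $2$-subgroup. A subdiagonal involution $t\in\bL$ is represented by a tuple $(t_1,\dots,t_r)$ of $G$-conjugate elements of order $4$. Let $R_k=N_Q(\langle t_k\rangle)$. Then $D_t$ is the image in $\bL$ of the group of those $q\in\prod_kR_k$ that either centralize every $t_k$ or invert every $t_k$. Let $\sigma\in H^1(D_t)$ distinguish these two cases. For each $k$, it is the pullback of the character of $\overline R_k$ in Lemma \ref{square}.

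By a \emph{zero-divisor} we mean here a homomorphism $y\colon\Gamma\to\F_2$ that vanishes on $\Delta$. It defines a class in $H^1(\bL)$.

\begin{lemma}\label{zd}
Let $y$ be a zero-divisor.
\begin{enumerate}
\item We have $y^2=y\sigma$ in $H^2(D_t)$ for every subdiagonal involution $t$.
\item Let $c\in H^*(\bL)$. If $c$ vanishes on every $D_t$, then $yc$ vanishes on $\Sigma$. If $c$ restricts into $(u,v)H^*(D_t)$ for every $t$, then $yc$ restricts into $(u,v)H^*_{\bL}(\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The class $y$ is a sum of classes pulled back from the factors. Applying Lemma \ref{square} to each of them gives $y^2+y\sigma=y(t)(u+\sigma^2)$. Since $t$ is subdiagonal, $y(t)=0$.

(2) We claim that $y$ vanishes in $H^1_{\bL}(\Sigma_0)$. Granting this, $y$ lifts to a class $\tilde y\in H^1_{\bL}(\Sigma,\Sigma_0)$, and both statements follow by computing $\tilde yc$ in \eqref{excision}.

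Let $\gamma\Delta$ and $\gamma'\Delta$ be vertices of one simplex of $\Sigma_0$, and write $\gamma^{-1}\gamma'=(g_1,\dots,g_r)$. The two vertices are fixed by a noncyclic $2$-group. Its conjugate by $\gamma^{-1}$ is the diagonal copy of a generalized quaternion subgroup $R\le G$, and each $g_kg_1^{-1}$ centralizes $R$.

If a $2$-element $g$ centralizes $R$, then it is central in the generalized quaternion group $\langle R,g\rangle$, so $g=\pm1$. Since $-1$ is a square, every homomorphism $G\to\F_2$ therefore vanishes on $C_G(R)$. Hence $y(g_1,\dots,g_r)=y(g_1,\dots,g_1)=0$, that is, $y(\gamma)=y(\gamma')$.

So $\gamma\Delta\mapsto y(\gamma)$ extends to a continuous equivariant map $\Sigma_0\to\F_2$, where $\bL$ acts on $\F_2$ by translation through $y$. This trivializes the double cover classified by $y$ and proves the claim.
\end{proof}

\section{On the topological complexity of $S^d/G$}\label{proofs}

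\subsection{Maximality}

\begin{proof}[Proof of Theorem \ref{max}]
If one of (a), (b), (c) fails, then $\TC_r(X)\le N-1$ by Corollary \ref{sylow} and Proposition \ref{vanish}.

Suppose that all three hold. We take $K=Q$ and $S=S(\HH^n)$, so that
\[
H^*(M)=\mathcal A_Q^{\otimes r}\otimes\F_2[e_1,\dots,e_r]/(e_1^n,\dots,e_r^n).
\]
For zero-divisors $y$ and $y'$, Lemma \ref{zd}(1) gives $yy'(y+y')=2yy'\sigma=0$ on every $D_t$. So by Lemma \ref{zd}(2), the class
\[
\delta=y\cdot yy'(y+y')=y^3y'+y^2y'^2\in H^4(\bL)
\]
vanishes on $\Sigma$.

We choose $y$ and $y'$ so that $\delta\ne0$ in $\mathcal A_Q^{\otimes r}$. Recall that $H^1(G)$ injects into $H^1(Q)\cong\F_2^2$. By (b), one of the following cases occurs.
\begin{itemize}
\item $H^1(G)$ has a basis $a,b$. Put $y=a_1+a_2$ and $y'=b_1+b_2$. The component of $\delta$ of bidegree $(3,1)$ in the first two factors is $a^3\otimes b+a^2b\otimes a$. It is nonzero, since $a^2\ne0$ and Poincar\'e duality force $a^3\ne0$ or $a^2b\ne0$.
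\item $r\ge3$ and there is a nonzero $a\in H^1(G)$. Put $y=a_1+a_2$ and $y'=a_1+a_3$. The component of $\delta$ of degree $(0,2,2)$ in the first three factors is $a_2^2a_3^2\ne0$.
\end{itemize}
The algebra $\mathcal A_Q^{\otimes r}$ satisfies Poincar\'e duality and is generated by classes from $H^1(\bL)$. So there is $g\in H^{3r-4}(\bL)$ such that $\delta g$ maps to its top class.

The representation $\xi\mapsto q_1\xi q_k^{-1}$ of $\Lambda$ on $\HH$ factors through $\bL$. Its mod $2$ Euler class on $\Lambda$ is $e_1+e_k$. Indeed, the representation extends to $S^3\times S^3$, where the Euler class is determined by its restrictions to the two factors. By (c), some $\rho\in H^{4r(n-1)}(\bL)$ therefore maps to $(e_1\cdots e_r)^{n-1}$ in $H^*(M)$.

The class $\delta g\rho\in H^N(\bL)$ is nonzero on $M$ and vanishes on $\Sigma$. Proposition \ref{criterion}(1) gives $\TC_r(X)=N$.
\end{proof}

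\subsection{Three-manifolds}

Let $X$ be a closed connected $3$-manifold with finite fundamental group $G$. By Perelman's work \cite{MT}, $X=S^3/G$ for a free orthogonal action. By \cite[Theorem 2]{M}, $G$ is the product of a cyclic group and a group of coprime order from the list
\begin{equation}\label{list}
1,\quad Q_{8m},\quad O^*,\quad I^*,\quad\Z/(2l+1)\rtimes\Z/2^s\ (s\ge2),\quad Q_8\rtimes\Z/3^s\ (s\ge1).
\end{equation}
We need three lower bounds. The first adapts the weight computation of \cite{FG,Dau}.

\begin{lemma}\label{cyclic}
If $G$ retracts onto a cyclic subgroup $C$ of order $m\ge3$, then $\TC_r(X)\ge3r-1$.
\end{lemma}

\begin{proof}
Let $L=S^3/C$, and let $P$ be the quotient of $C^r$ by its diagonal. The retraction induces a $C^r$-map $\Gamma/\Delta\to P$. If $\TC_r(X)\le\ell$, Proposition \ref{genus} then gives a $C^r$-map from $(S^3)^r$ to the join of $\ell+1$ copies of $P$. So $L^r\to BP$ factors up to homotopy through a complex of dimension $\ell$.

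Let $a\in H^1(L;\Z/m)$ be a generator and $b$ its Bockstein. Then $b^2=0$, and $ab$ generates $H^3(L;\Z/m)$. The classes $a_k-a_1$ and $b_k-b_1$ come from $BP$. The product
\[
(b_2-b_1)^2\prod_{k=3}^r(b_k-b_1)\prod_{k=2}^r(a_k-a_1)
\]
has degree $3r-1$, and it has the nonzero component $-2\,b\otimes ab\otimes\dots\otimes ab$. Hence $\ell\ge3r-1$.
\end{proof}

\begin{lemma}\label{octa}
We have $\TC(S^3/O^*)\ge5$.
\end{lemma}

\begin{proof}
Since $H_1(X)=\Z/2$, the generator $x\in H^1(G)$ satisfies $x^2\ne0$ on $X$. By Poincar\'e duality, $x^3\ne0$. So $x^3$ is also nonzero on the Sylow $2$-subgroup $Q$.

Take $K=Q$, $S=S(\HH)$ and $y=x_1+x_2$. The class $c=y^3x_1^3$ equals $x_1^3x_2^3\ne0$ on $M$. On $D_t$, Lemma \ref{zd}(1) gives $y^2x_1^3=y\sigma x_1^3$. The class $\sigma x_1^3$ comes from $H^4(\overline R_1)$, so it lies in $(u,v)$ by \eqref{ideal}. By Lemma \ref{zd}(2), $c$ satisfies the hypothesis of Proposition \ref{criterion}(2).
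\end{proof}

The group $I^*$ has no nonzero cohomology in degree $1$, so we use a class of degree $3$ instead.

\begin{lemma}\label{ico}
We have $\TC_r(S^3/I^*)\ge3r-1$.
\end{lemma}

\begin{proof}
Take $K=G=I^*$ and $S=S^3$, so that $\Lambda=\Gamma$. We have $G/\{\pm1\}=A_5$, with Sylow $2$-subgroup $V=Q_8/\{\pm1\}$. Write $H^*(V)=\F_2[x,\sigma]$ with $\sigma(i)=0$.

Since $V$ is abelian with normalizer $A_4$, restriction identifies $H^*(A_5)$ with the $\Z/3$-invariants of $H^*(V)$ \cite[III.10]{Br}. Let $\theta\in H^3(A_5)$ correspond to the invariant $x^3+x^2\sigma+\sigma^3$. On $Q_8$ it becomes $x^2\sigma\ne0$. So it is nonzero in $H^3(G)$, and hence in $H^3(X)$. Consequently,
\[
c=(\theta_1+\theta_2)\,\theta_1\theta_3\cdots\theta_r\in H^{3r}(\overline\Gamma)
\]
is nonzero on $M=X^r$. By Proposition \ref{criterion}(2), it suffices to show that $(\theta_1+\theta_2)\theta_1$ restricts into $(u,v)H^*_{\overline\Gamma}(\Sigma)$.

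We first describe the pair $(\Sigma,\Sigma_0)$. Every isotropy group of $Y$ in $\Gamma$ is conjugate to the diagonal copy of the centralizer of a subset of $G$. Such a centralizer is $G$ or cyclic. Hence
\[
\Sigma_0=\overline\Gamma\times_JY^{\overline\Delta},
\]
where $J=\overline\Delta\times J_0$ is the normalizer of $\overline\Delta\cong A_5$ and $J_0=\{\pm1\}^r/Z$.

All involutions of $A_5$ are conjugate, and $V$ is the centralizer of one of them. So \eqref{excision} has the single factor $t=(i,\dots,i)$. For the same reason, $D_t$ acts transitively on the conjugates of $\overline\Delta$ that contain $t$. We obtain
\begin{gather*}
D_t=\{q\in Q_8^r\mid\sigma(q_1)=\dots=\sigma(q_r)\}/Z,\\
Y^t\cap\Sigma_0=D_t\times_{J_t}Y^{\overline\Delta},\qquad J_t:=D_t\cap J=V\times J_0.
\end{gather*}
Since $Y^t$ and $Y^{\overline\Delta}$ are contractible,
\[
H^*_{\overline\Gamma}(\Sigma_0)=H^*(J),\qquad H^*_{\overline\Gamma}(\Sigma,\Sigma_0)=H^*(BD_t,BJ_t).
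\]
The connecting homomorphism of $(\Sigma,\Sigma_0)$ is restriction to $J_t$ followed by the connecting homomorphism $\partial$ of $(BD_t,BJ_t)$.

The first two projections $J\to A_5$ coincide. So $\theta_1+\theta_2$ lifts to a class $\omega\in H^3(BD_t,BJ_t)$. Put $y=x_1+x_2\in H^1(D_t)$. On $D_t$ we have $u=x_k^2+x_k\sigma+\sigma^2$ for each $k$. Hence $y^2=y\sigma$, and
\[
\theta_1+\theta_2=y^3+yx_1x_2+y^2\sigma=yx_1x_2.
\]
The class $y$ vanishes on $J_t$, so it lifts to $\tilde y\in H^1(BD_t,BJ_t)$. By exactness,
\[
\omega=\tilde yx_1x_2+\partial\kappa\quad\text{for some }\kappa\in H^2(J_t),
\]
where $H^*(J_t)=\F_2[x_1,\sigma]\otimes H^*(J_0)$. Classes in $H^2(J_0)$ extend to $J$. So after changing the lift $\omega$, we may assume that $\kappa$ lies in the ideal $(x_1,\sigma)$.

By \eqref{ideal}, both $x_1\theta_1$ and $\sigma\theta_1$ lie in $(u,v)$. Therefore
\[
\omega\theta_1=\tilde yx_2\cdot x_1\theta_1+\partial(\kappa\theta_1)\in(u,v)H^*(BD_t,BJ_t).
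\]
Mapping to $H^*_{\overline\Gamma}(\Sigma)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $|G|\le2$, then $X$ is the Lie group $S^3$ or $SO(3)$. In this case $\TC_r(X)=\cat(X^{r-1})$ by \cite{BGRT}, and this is $r-1$ or $3r-3$, respectively.

Let $|G|\ge3$. The groups in \eqref{list} with nonabelian Sylow $2$-subgroups are $Q_{8m}$, $O^*$, $I^*$ and $Q_8\rtimes\Z/3^s$. Their first mod $2$ cohomology groups have dimensions $2$, $1$, $0$ and $0$, and a cyclic factor of odd order does not change this. Condition (c) holds since $n=1$. So Theorem \ref{max} gives $\TC_r(X)=3r$ exactly in the stated cases, and $\TC_r(X)\le3r-1$ in all others.

In those other cases, \eqref{list} shows that $G$ retracts onto a cyclic subgroup of order at least $3$, or $G=O^*$ and $r=2$, or $G=I^*$. Lemmas \ref{cyclic}, \ref{octa} and \ref{ico} give $\TC_r(X)\ge3r-1$.
\end{proof}

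\begin{proof}[Proof of Corollary \ref{cor}]
If $d$ is odd, maximality forces $d=3$ by Theorem \ref{max} and Lemma \ref{cond c}, and Theorem \ref{main} applies. If $d$ is even, then $|G|\le2$. We have $\TC(S^d)=2$ by \cite{F}, and $\TC(S^d/G)\le2d-1$ for $G=\Z/2$ by \cite{CF}.
\end{proof}

\section{Final remarks}\label{final}

Farber and Oprea \cite{FO} asked when $\sum_{r\ge1}\TC_{r+1}(X)z^r$ has the form $P(z)/(1-z)^2$ for a polynomial $P$ with $P(1)=\cat(X)$. By Theorem \ref{main}, this holds for every closed connected $3$-manifold with finite fundamental group. Indeed, for $r\ge3$ the difference $\TC_{r+1}(X)-\TC_r(X)$ is $1$ for $S^3$ and $3$ otherwise, and these are the values of $\cat(X)$.

In higher dimensions, Theorem \ref{max} and Lemma \ref{cond c} give exact values such as
\[
\TC_r(S^{4n-1}/Q_{8m})=r(4n-1)\quad\text{for $n$ odd and }r\ge\max\{n,2\}.
\]
When $\TC_r$ is not maximal and $d>3$, we obtain only the upper bound $rd-1$. A complete answer to Minowa's question in all dimensions would include the immersion problem for real projective spaces \cite{FTY}. The following part may be more accessible.

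\begin{question}
For which $G$ with nonabelian Sylow $2$-subgroups, and for which $n$ and $r$, is $\TC_r(S^{4n-1}/G)=r(4n-1)-1$?
\end{question}

Finally, Proposition \ref{obstruction} uses only that $X$ is a closed orientable manifold. It would be interesting to evaluate the obstruction for Seifert manifolds with infinite fundamental group, where circle actions with exceptional orbits are again available.

\end{document}
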